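\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The Efimov effect for non-local Schr\"odinger operators]
{The Efimov effect for non-local Schr\"odinger operators: zero eigenvalues and power-law accumulation of bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a zero-energy state of a two-body non-local Schr\"odinger operator forces a three-body system to have infinitely many bound states, and how fast these accumulate. The kinetic terms are Bernstein functions of the Laplacian on $\R^d$, of low-momentum order $\beta$ for two identical particles and $\alpha$ for the third. The forces are attractive and of short range. If $\gamma=\max\{\alpha,d-\alpha\}<\beta$, the number of eigenvalues below $-E$ grows like the power $E^{d/\beta-d/\gamma}$, with a logarithmic correction when $d=2\alpha$, and we compute the constant. Unlike for the Laplacian, the effect is produced by square integrable zero-energy ground states as well as by resonances. For all other orders and dimensions we show that the growth is at most logarithmic, compute its coefficient, and decide finiteness apart from a borderline equality. This includes the Efimov effect for three identical fractional bosons in dimensions one, two and three. Finally, on the line with $1+\alpha<\beta$ we show that every potential which binds a pair binds infinitely many three-body states.
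\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following question. Suppose that a non-local Schr\"odinger operator, such as $(-\Delta)^{\alpha/2}+V$, has an eigenvalue or a resonance at the bottom of its continuous spectrum. What does this do to three particles whose pairs are described by such an operator? We consider
\begin{equation}\label{H}
H=\Phi_0(-\Delta_{x_0})+\Phi_1(-\Delta_{x_1})+\Phi_1(-\Delta_{x_2})+V(x_0-x_1)+V(x_0-x_2),\qquad x_j\in\R^d,
\end{equation}
at zero total momentum. Here $V\le0$ is of short range, and $\Phi_0,\Phi_1$ are Bernstein functions with $\Phi_0(|k|^2)\sim a|k|^\alpha$ and $\Phi_1(|k|^2)\sim b|k|^\beta$ as $k\to0$. Let $H^+$ and $H^-$ be the restrictions of $H$ to functions which are symmetric, respectively antisymmetric, in particles $1$ and $2$. Our object is the number $N^\pm(E)$ of eigenvalues of $H^\pm$ below $-E$, as $E\downarrow0$.

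\medskip\noindent
\textbf{Zero-energy states of non-local operators.}
Ascione and L\H orinczi \cite{AL} described the decay, sign and shape of the potentials for which $\Phi(-\Delta)+V$ has a positive zero-energy eigenfunction. The decay of such eigenfunctions was studied by Kaleta and L\H orinczi \cite{KL}. Among the reasons for the interest in these states, \cite{AL} names their role in the formation of bound states and the Efimov effect. Both papers deal with a single operator on $\R^d$. Two features of that theory matter below. Massless and massive operators have different orders at low momenta. Also, for a short-range potential a positive zero-energy state of an operator of order $\alpha$ decays like $|x|^{\alpha-d}$, and so it is a true eigenfunction as soon as $d>2\alpha$.

\medskip\noindent
\textbf{The Efimov effect.}
Efimov \cite{E} predicted that three non-relativistic particles in $\R^3$ with resonant pairs have infinitely many bound states. This was proved by Yafaev \cite{Y74}, and by variational methods in \cite{OS,T}. Sobolev \cite{S} showed that $N(E)\sim\mathfrak U|\log E|$, where $\mathfrak U$ does not depend on the potentials; for fermions see \cite{BT}. For the Laplacian the effect is exceptional. It is absent for $d\ge4$ \cite{BB}, and thus whenever the two-body zero-energy ground state is square integrable. It also disappears when the pairs are bound \cite{Z,Y75}. Variants in the plane use $p$-wave resonances \cite{G} or three-body forces \cite{RS}.

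For non-local kinetic terms we know of no earlier rigorous result. The closest work is by Sun, Feng and Zhang \cite{SFZ}, see also \cite{HZ}. Using effective field theory and numerics, they predict a logarithmic Efimov effect for three identical bosons with dispersion $|k|^\alpha$, which model magnons in long-range spin systems.

\medskip\noindent
\textbf{Outline of results.}
In (1)--(4) the pair is critical, i.e., it has a zero-energy state and no negative spectrum. The mechanism is that particle $0$, shared between the other two at distance $|y|$, induces an attraction of order $|y|^{-\gamma}$, where $\gamma=\max\{\alpha,d-\alpha\}$. This competes with the kinetic energy $|p|^\beta$.

\begin{enumerate}
\item \emph{Power law.} If $\gamma<\beta$, then for both statistics
$$N^\pm(E)\sim C E^{-d(1/\gamma-1/\beta)},$$
with an extra factor $|\log E|^{-2}$ when $d=2\alpha$ (Theorem \ref{power}). For $d\le2\alpha$ the constant does not depend on $V$. For $d>2\alpha$ it is expressed through the zero-energy eigenfunction.

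\item \emph{Logarithmic law and finiteness.} In every other case $N^\pm(E)/|\log E|$ has a finite limit, which we compute. The number of bound states is infinite if an explicit number $\Lambda^\pm$ exceeds $1$. It is finite if $\Lambda^\pm<1$, or if the problem is not asymptotically scale invariant (Theorem \ref{loglaw}).

\item \emph{A massless particle in three dimensions.} For $\sqrt{-\Delta}$ and two non-relativistic bosons, a two-body zero eigenvalue always yields infinitely many bound states. The coefficient of $|\log E|$ now depends on the potential (Corollary \ref{massless}).

\item \emph{Three identical bosons.} The effect occurs for $\frac76\le\frac d\alpha\le\frac{11}6$, and fails when $\frac d\alpha>1$ is close to $1$, close to $2$, or at least $2$ (Theorem \ref{bosons}). For continuum operators this proves the existence and the counting rate predicted in \cite{SFZ}.

\item \emph{No fine tuning.} If the pair is bound, there are finitely many eigenvalues below the two-body threshold when $d+\alpha>\beta$. When $d+\alpha<\beta$ there are infinitely many, however short the range of $V$ is (Theorem \ref{off}).
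\end{enumerate}
We do not decide finiteness in the equality cases $\Lambda^\pm=1$ in (2) and $d+\alpha=\beta$ in (5), and we do not treat potentials which change sign.

The symmetrized Birman--Schwinger operator, and its reduction to a Wiener--Hopf operator in the logarithmic cases, follow \cite{Y74,S}. The picture of an induced attraction is due to \cite{FRS,KS}. Splitting an operator into a part of small norm and a part in a trace ideal is an idea of Cwikel \cite{C}. There are two new difficulties. There is no Galilean invariance, so the dependence of the pair on its total momentum has to be found. Moreover, in case (1) the operator is semiclassical rather than dilation invariant, and the errors are neither small in norm nor uniformly compact.

Section 2 contains the setting, Section 3 the two-body analysis, and Section 4 the reduction to a scalar kernel. Result (1) is proved in Section 5, (2)--(4) in Section 6, and (5) in Section 7.

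\section{Two- and three-body non-local Schr\"odinger operators}

\subsection{Bernstein functions and the standing assumption}
Let $\Phi$ be a Bernstein function vanishing at zero, and put $\omega(k)=\Phi(|k|^2)$. Then $e^{-t\omega}$ is the characteristic function of a mixture of centred Gaussian laws, and $\omega(k)=c|k|^2+\int(1-\cos k\cdot y)\,\nu(dy)$ with $c\ge0$ and a L\'evy measure $\nu$, see \cite{SSV}. Hence $\sqrt\omega$ is subadditive, and
\begin{equation}\label{sub}
|\omega(k+p)-\omega(k)-\omega(p)|\le2\sqrt{\omega(k)\omega(p)},\qquad
|\omega(k+p)+\omega(k-p)-2\omega(k)|\le2\omega(p).
\end{equation}
Since $s^j|\Phi^{(j)}(s)|\le j!\,\Phi(s)$, we have $|\nabla^2\omega(k)|\le C\omega(k)|k|^{-2}$. If $\omega(k)\sim b|k|^2$ at zero, then $\nabla^2\omega(k)\to2b\,\mathrm{Id}$ as $k\to0$.

\begin{assumption}
The Bernstein functions $\Phi_0,\Phi_1$ are unbounded, and $\omega_j(k)=\Phi_j(|k|^2)$ satisfy
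$$\omega_0(k)\sim a|k|^\alpha,\qquad\omega_1(k)\sim b|k|^\beta,\qquad k\to0,$$
with $a,b>0$ and $\alpha,\beta\in(0,2]$. The potential is radial, $V\le0$, $V\ne0$, and $|V(x)|\le C(1+|x|)^{-2d-4}$.
\end{assumption}
This is in force throughout. It covers the fractional Laplacians, and the massive relativistic operators, whose order in this sense is $2$.

We write $D=-i\nabla$, use the unitary Fourier transform, and denote by $S_d$ the area of the unit sphere. For a bounded self-adjoint $A$, let $n(t,A)$ be the dimension of the spectral subspace of $(t,\infty)$. We use the inequality $n(s+t,A+A')\le n(s,A)+n(t,A')$ and its analogue for singular values without comment. A family of operators is \emph{uniformly compact} if $n(t,|A|)$ is bounded on it for every $t>0$.

\subsection{Critical pairs}
Put
$$u=\omega_0+\omega_1,\qquad m=\min\{\alpha,\beta\},\qquad v=|V|^{1/2},\qquad v_k(x)=(2\pi)^{-d/2}v(x)e^{ik\cdot x}.$$
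The pair is described by $h=u(D)+V$. For a function $r$ we have $v\,r(D)\,v=\int r(k)\,|v_k\rangle\langle v_k|\,dk$. Its trace norm is at most $C\|r\|_1$, and its operator norm is at most $C\|r\|_\infty$.

If $d\le m$, then $1/u$ is not locally integrable and $h$ has a negative eigenvalue. If $d>m$, then $B_0=v\,u(D)^{-1}v$ is compact, with a kernel which is strictly positive on $\{V<0\}^2$. We call $h$ \emph{critical} if $d>m$ and $\|B_0\|=1$. Equivalently, $h\ge0$ while $u(D)+cV$ has negative spectrum for all $c>1$. For $d>m$ every $V$ has exactly one critical multiple.

In the critical case $1$ is a simple eigenvalue of $B_0$, by the Perron--Frobenius theorem. Let $\psi\ge0$ be its normalized eigenfunction, which is radial, and put
$$\Pi=|\psi\rangle\langle\psi|,\qquad \varphi=u(D)^{-1}v\psi,\qquad F=\widehat{v\psi},\qquad \tau=F(0)=(2\pi)^{-d/2}\int|V|\varphi\,dx>0 .$$
Then $\varphi>0$, $h\varphi=0$ and $\widehat\varphi=F/u$. The function $F\in L^2$ is real, radial and continuous, with $|F|\le\tau$. Thus zero is an eigenvalue of $h$ if $d>2m$, and a resonance if $m<d\le2m$.

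\subsection{The three-body Birman--Schwinger operator}
On $\{p_0+p_1+p_2=0\}$ we use the coordinates $p=p_2$ and $k=p_0$, and write $q=p_1=-p-k$. The kinetic energy is multiplication by
$$\Omega=\omega_0(k)+\omega_1(p)+\omega_1(q).$$
At fixed $p$, the potential $V(x_0-x_1)$ is multiplication by $V(x)$ in the variable $x$ dual to $k$. Let $\cP$ be the transposition $p\leftrightarrow q$. The Birman--Schwinger principle gives
$$N^\pm(E)=n\big(1,\,v(\Omega+E)^{-1}(1\pm\cP)v\big)=n(1,B\pm X)$$
on $L^2(\R^d_p;L^2(\R^d_x))$. Here $B$ is multiplication by
$$B(p,E)=v\big(\omega_0(D)+\omega_1(D+p)+\omega_1(p)+E\big)^{-1}v ,$$
and $X=X[(\Omega+E)^{-1}]$, where $X[\phi]=v\phi\cP v$ has the operator-valued kernel
$$\phi(p,q)\,|v_k\rangle\langle v_k|,\qquad k=-p-q .$$
The norm of $X[\phi]$ is at most $C\|\phi\|_\infty$, and its Hilbert--Schmidt norm is at most $C\|\phi\|_2$. Since $\omega_1$ is unbounded, it follows that
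\begin{equation}\label{uc}
\big\{X[\phi]:\ |\phi(p,q)|\le C(1+\omega_1(p)+\omega_1(q))^{-1}\big\}\quad\text{is uniformly compact.}
\end{equation}

The kernels of $e^{-t\omega_1(D+p)}$ and $e^{-t\omega_1(D)}$ differ by a phase factor, and the latter is positive, as is that of $e^{-t\omega_0(D)}$. Writing the resolvent as a Laplace transform, we obtain
\begin{equation}\label{dia}
\cD(p,E):=1-\|B(p,E)\|\ \ge\ \cD(0,E+\omega_1(p)).
\end{equation}
The function $\cD$ is radial in $p$, and $\cD(0,E)$ is strictly increasing in $E$. Whenever $E>0$ and $\cD(0,E)>0$, therefore,
\begin{equation}\label{BS}
N^\pm(E)=n(1,\pm T)<\infty,\qquad T=YXY,\qquad Y=(1-B)^{-1/2}.
\end{equation}
In particular, the spectrum of $H^\pm$ below $\inf\Spec h$ is discrete.

\section{Two-body operators near the spectral edge}

In Sections 3--6 we assume that $h$ is critical. Put $\lambda=E+\omega_1(p)$ and
$$I(\lambda)=\lambda^{d/m-1}\ \text{ if }d<2m,\qquad I(\lambda)=\lambda|\log\lambda|\ \text{ if }d=2m,\qquad I(\lambda)=\lambda\ \text{ if }d>2m .$$
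For $\alpha<d<2\alpha$ we define
$$c_{d,\alpha}=\frac1{(2\pi)^d}\int_{\R^d}\frac{dk}{|k|^\alpha(1+|k|^\alpha)}=\frac{\pi S_d}{(2\pi)^d\alpha|\sin(\pi d/\alpha)|}.$$
For $\beta\le\alpha$ and $\beta<d<2\beta$ we put $\varkappa=\lim_{k\to0}\omega_0(k)/\omega_1(k)\in[0,\infty)$ and, with a unit vector $\mathbf e$,
$$J=\lim_{R\to\infty}\int_{|k|<R}\Big(\frac1{(1+\varkappa)|k|^\beta}-\frac1{\varkappa|k|^\beta+|k+\mathbf e|^\beta+1}\Big)dk .$$

\begin{prop}\label{two}
As $\lambda\to0$ we have $\|B(p,E)-B_0\|\to0$ and $\cD(p,E)\asymp I(\lambda)$. More precisely:
\begin{enumerate}
\item If $\alpha<\beta$ and $d<2\alpha$, then
$$\cD\sim(2\pi)^d\tau^2c_{d,\alpha}\,a^{-d/\alpha}(E+\mu b|p|^\beta)^{d/\alpha-1},\qquad\mu=2.$$
\item If $\alpha<\beta$ and $d=2\alpha$, then for $p=0$ and for $|p|^\beta\asymp E$,
$$\cD\sim\frac{\tau^2S_d}{\alpha a^2}\,|\log E|\,(E+\mu b|p|^\beta),$$
where $\mu=2-\alpha/\beta$ if $\beta<2$, and $\mu=2$ if $\beta=2$.
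\item If $\alpha<\beta$ and $d>2\alpha$, then
$$\cD\sim\|\varphi\|_2^2\,(E+\mu b|p|^\beta),$$
where $\mu=1$ if $\beta<2$, and $\mu\in[1,2]$ is a constant depending on the pair if $\beta=2$.
\item If $\beta\le\alpha$ and $d<2\beta$, then $0<J<\infty$, and $\cD\sim\tau^2b^{-1}J|p|^{d-\beta}$ for $E=o(|p|^\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w_\pm(k)=\omega_1(k\pm p)-\omega_1(k)+\lambda$, so that $\Omega+E=u+w_+$. Let $w_e=\frac12(w_++w_-)$ and $w_o=\frac12(w_+-w_-)$ be the even and odd parts of $w_+$. By \eqref{sub},
$$E\le w_e\le E+2\omega_1(p),\qquad w_o^2\le4\omega_1(p)\omega_1(k),\qquad u+w_\pm\asymp u+\lambda .$$
We have $B_0-B=W_e+W_o$ with $W_e=v\,r_e(D)\,v$ and $W_o=v\,r_o(D)\,v$, where
$$r_e=\frac{w_e(u+w_e)-w_o^2}{u(u+w_+)(u+w_-)},\qquad r_o=\frac{w_o}{(u+w_+)(u+w_-)} .$$
Hence
\begin{equation}\label{rb}
|r_e|\le\frac{C\lambda}{u(u+\lambda)},\qquad|r_o|\le\frac{C\sqrt\lambda}{u^{3/2}} .
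\end{equation}
Using the $L^1$ bound for $|k|\le1$ and the $L^\infty$ bound for $|k|>1$, we get $\|W_e\|\le CI(\lambda)$. For $W_o$ we use in addition that $r_o$ is odd, $\|v_k-v_{-k}\|\le C|k|$, and $|k|u^{-3/2}$ is locally integrable because $\frac32m-1\le m<d$. This gives $\|W_o\|\le C\sqrt\lambda$.

We have $\langle\psi,W_o\psi\rangle=0$ since $F^2$ is even. Second order perturbation theory for a simple eigenvalue now yields
\begin{equation}\label{pert}
\cD=\int F^2r_e\,dk-\big\langle W_o\psi,(1-B_0)^{-1}(1-\Pi)W_o\psi\big\rangle+o(I(\lambda)).
\end{equation}
The inner product is non-negative and $O(\lambda)$. Thus $\cD\le CI(\lambda)$. For $p=0$ we have $r_o=0$ and $r_e=E/(u(u+E))$, so $\cD(0,E)\asymp I(E)$. The lower bound for general $p$ follows from \eqref{dia}.

In cases (1), (2) and (4) we have $\lambda=o(I(\lambda))$. So only the integral in \eqref{pert} contributes, and only through a neighbourhood of $k=0$.

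\emph{Case (1).} Substitute $k=\lambda^{1/\alpha}k'$. For fixed $k'$ we have $\omega_1(k)=o(\lambda)$, and so $w_\pm=E+2b|p|^\beta+o(\lambda)$ by \eqref{sub}. Dominated convergence, justified by \eqref{rb}, gives
$$\cD\sim\tau^2\int\Big(\frac1{a|k|^\alpha}-\frac1{a|k|^\alpha+E+2b|p|^\beta}\Big)dk,$$
which is the claim.

\emph{Case (4).} Substitute $k=|p|k'$ and argue in the same way. The rescaled $r_e$ converges to $b^{-1}$ times the even part of the integrand of $J$, which is absolutely integrable by \eqref{rb}. We have $J>0$ because $\cD\asymp I(\lambda)$.

\emph{Case (2).} For $p=0$ the claim is immediate, so let $|p|^\beta\asymp E$. For fixed $L$, the regions $|k|\le L\lambda^{1/\alpha}$, $|p|/L\le|k|\le L|p|$ and $|k|\ge1/L$ contribute $O(\lambda)$. In the two remaining regions
$$r_e=\frac{w_e+o(\lambda)}{a^2|k|^d},$$
where $o(\lambda)$ refers to $\lambda\to0$ followed by $L\to\infty$. Here we used $\lambda\ll u$ and $w_o^2/u\le4\lambda\omega_1(k)/u=o(\lambda)$.

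The inner region has logarithmic length $\sim(\frac1\alpha-\frac1\beta)|\log E|$, and there $w_e=E+2b|p|^\beta+o(\lambda)$. The outer region has logarithmic length $\sim\frac1\beta|\log E|$. There the properties of $\nabla^2\omega_1$ give $w_e=E+b|p|^\beta+o(\lambda)$ if $\beta<2$, and $w_e=E+2b|p|^2+o(\lambda)$ if $\beta=2$. Adding the two contributions proves the claim.

\emph{Case (3).} For fixed $k\ne0$,
$$r_e=\frac{\lambda+\frac12p\cdot\nabla^2\omega_1(k)p}{u^2}-\frac{(p\cdot\nabla\omega_1(k))^2}{u^3}+o(\lambda),\qquad r_o=\frac{p\cdot\nabla\omega_1(k)}{u^2}+o(\sqrt\lambda).$$
By \eqref{rb} and $F/u\in L^2$, dominated convergence applies to the integral in \eqref{pert}. It also applies to $W_o\psi=\frac12\int(v_k-v_{-k})Fr_o\,dk$, in $L^1$ for $|k|\le1$ and in $L^2$ for $|k|>1$. Therefore $\cD=\lambda\|\varphi\|_2^2+Q(p)+o(\lambda)$ with a quadratic form $Q$, which is a multiple of $|p|^2$ by symmetry. If $\beta<2$, then $Q(p)=o(\lambda)$. If $\beta=2$, then \eqref{dia} gives $\mu\ge1$. Dropping the non-positive terms in \eqref{pert} and using $w_e\le E+2\omega_1(p)$ gives $\mu\le2$.
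\end{proof}

In case (3), the quantity $(\mu-1)b|p|^\beta$ is the leading kinetic energy of the bound pair.

\section{Reduction to a scalar kernel}

Fix a small $\delta_0$, let $0<E\le\delta\le\delta_0$, and put $\chi=1_{\{|p|\le\delta\}}$. For $|p|\le\delta_0$ the top eigenvalue of $B(p,E)$ is simple and uniformly separated from the rest of the spectrum. Let $\psi_p$ be its normalized eigenfunction with $\langle\psi,\psi_p\rangle>0$, and let $\Pi_p$ be the projection onto it.

\begin{lem}\label{loc}
For every $\eps>0$ there is a constant $C_{\delta,\eps}$, independent of $E$, such that
$$n(\eps,|T-\chi T\chi|)\le C_{\delta,\eps}\Big(1+\int_{|q|\le\delta}\frac{dq}{\cD(q,E)}\Big).$$
\end{lem}

\begin{proof}
Write
\begin{equation}\label{Ysplit}
Y=Y_1+Y_2,\qquad Y_1=\chi\,\cD^{-1/2}\,\Pi_p .
\end{equation}
By \eqref{dia} and the spectral gap, $Y_2$ is bounded uniformly in $E$. We have $T-\chi T\chi=YX[\phi]Y$ with $\phi=(\Omega+E)^{-1}1_{\{\max(|p|,|q|)>\delta\}}$. The term $Y_1X[\phi]Y_1$ vanishes, and $Y_2X[\phi]Y_2$ is uniformly compact by \eqref{uc}. For the cross terms, Plancherel's theorem gives
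$$\|X[\phi]Y_1\|_{\rm HS}^2\le C\|\phi\|_\infty^2\int_{|q|\le\delta}\int\big|\widehat{v\psi_q}(-p-q)\big|^2dp\,\frac{dq}{\cD(q,E)}\le C_\delta\int_{|q|\le\delta}\frac{dq}{\cD(q,E)} .\qedhere$$
\end{proof}

Let $K_E$ be the operator on $L^2(\{|p|\le\delta\})$ with kernel
$$K_E(p,q)=\frac{\tau^2}{\cD(p,E)^{1/2}\,\big(\omega_0(p+q)+\omega_1(p)+\omega_1(q)+E\big)\,\cD(q,E)^{1/2}} .$$
To compare it with $\chi T\chi$ we use the normalized Ky Fan norms
$$\|A\|_{(M)}=\frac1M\sum_{j\le M}s_j(A),\qquad M\in\mathbb N,$$
where $s_j(A)$ are the singular values in decreasing order. For $M=1$ this is the operator norm. In general $\|A\|_{(M)}\le\|A\|$ and $\|A\|_{(M)}\le M^{-1}\Tr|A|$. Moreover, for $0<\eps<1$,
\begin{equation}\label{KF}
\|A\|_{(M)}\le\eps^2\quad\text{implies}\quad n(\eps,|A|)\le\eps M .
\end{equation}

\begin{lem}\label{scalar}
There is a function $\eta(\delta)$, tending to zero with $\delta$, such that for all $M$ and all $E\le\delta$
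$$\|\chi T\chi-K_E\otimes\Pi\|_{(M)}\le\eta(\delta)\,\|K_E\|_{(M)} .$$
\end{lem}

\begin{proof}
We have $\chi T\chi=Z\widetilde TZ$, where $Z=\chi\cD^{1/2}Y$ and $\widetilde T$ has the kernel $\tau^{-2}K_E(p,q)|v_k\rangle\langle v_k|$. By Proposition \ref{two}, $Z=\Pi_p+O(\cD^{1/2})=\Pi+o(1)$ in norm on $\{|p|\le\delta\}$ as $\delta\to0$.

Take $\zeta\in C_c^\infty(\R^d)$ equal to $1$ on $\{|k|\le2\}$. By the decay of $V$, the $L^2$-valued function $k\mapsto\zeta(k)(v_{\delta k}-v_0)$ has norm $O(\delta)$ in the Sobolev space of order $\lfloor d/2\rfloor+1$. Its Fourier transform therefore has $L^1$ norm $O(\delta)$, and so
$$v_k=v_0+\int e^{ik\cdot y}\phi(y)\,dy\quad\text{for }|k|\le2\delta,\qquad\int\|\phi(y)\|\,dy\le C\delta .$$
Since $k=-p-q$, multiplying the kernel $K_E(p,q)$ by $e^{ik\cdot y}$ amounts to composing with unitary operators on both sides. This does not change the singular values. By the triangle inequality,
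$$\big\|\widetilde T-\tau^{-2}K_E\otimes|v_0\rangle\langle v_0|\big\|_{(M)}\le C\delta\,\|K_E\|_{(M)} .$$
It remains to note that $\Pi|v_0\rangle\langle v_0|\Pi=\tau^2\Pi$.
\end{proof}

\section{Power-law accumulation of bound states}

Let $\mathsf G(|y|)$ be the Green function of $(-\Delta)^{\alpha/2}+1$. For $d>\alpha$ it decreases continuously and strictly from $\infty$ to $0$. So for $\alpha<d<2\alpha$ there is a unique $r_*$ with $\mathsf G(r_*)=c_{d,\alpha}$. The Green function of $(-\Delta)^{\alpha/2}$ is $A_{d,\alpha}|y|^{\alpha-d}$, where $A_{d,\alpha}=\Gamma(\frac{d-\alpha}2)/(2^\alpha\pi^{d/2}\Gamma(\frac\alpha2))$. For $\alpha<\beta$ define
\begin{equation}\label{g}
g=\begin{cases}
a\,r_*^\alpha&\text{if }\alpha<d<2\alpha,\\[4pt]
\dfrac{(2\pi)^\alpha\alpha a}{S_d\,|\log E|}&\text{if }d=2\alpha,\\[10pt]
\dfrac{A_{d,\alpha}}a\,\dfrac{(\int V\varphi\,dx)^2}{\int\varphi^2\,dx}&\text{if }d>2\alpha,
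\end{cases}
\end{equation}
and let $\mu$ be as in Proposition \ref{two}.

\begin{thm}\label{power}
Let $h$ be critical and $\gamma=\max\{\alpha,d-\alpha\}<\beta$. Then, as $E\downarrow0$,
\begin{align*}
N^\pm(E)&\sim\frac1{2(2\pi)^d}\,\Big|\Big\{(p,y)\in\R^{2d}:\ \mu b|p|^\beta-g|y|^{-\gamma}<-E\Big\}\Big|\\
&=\frac{S_d^2}{2d^2(2\pi)^d}\,\frac{\Gamma(1+\frac d\beta)\,\Gamma(\frac d\gamma-\frac d\beta)}{\Gamma(\frac d\gamma)}\,
\frac{g^{d/\gamma}}{(\mu b)^{d/\beta}}\;E^{-d(\frac1\gamma-\frac1\beta)} .
\end{align*}
\end{thm}

\begin{proof}
We proceed in four steps.

\medskip\noindent\emph{Step 1: Rescaling.} Put
$$\varrho=\cD(0,E)^{1/(d-\alpha)},\qquad\hbar=\varrho E^{-1/\beta},\qquad M=\lceil\hbar^{-d}\rceil,\qquad p=E^{1/\beta}\xi .$$
By Proposition \ref{two}, $\varrho$ is of order $E^{1/\gamma}$ up to a logarithm, so $\hbar\to0$. The limit $\theta=\lim E\varrho^{-\alpha}$ exists. It is positive if $d<2\alpha$, and zero otherwise. Moreover,
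$$\Theta_E(\xi):=\frac{\cD(p,E)}{\cD(0,E)}\ \longrightarrow\ \Theta(\xi)=(1+\mu b|\xi|^\beta)^{(d-\alpha)/\gamma}$$
locally uniformly in $\xi\ne0$. Since $\cD\asymp I(\lambda)$ and $\beta>\gamma$, there is $r>d-\alpha$ such that
\begin{equation}\label{Theta}
\Theta_E(\xi)\ge c(1+|\xi|)^r\qquad\text{for }|p|\le\delta_0 .
\end{equation}
Hence $\int_{|p|\le\delta}\cD^{-d/(d-\alpha)}dp\le CM$. By H\"older's inequality, the bound in Lemma \ref{loc} is then $o(M)$.

For a real function $f(s,\xi)$ on $(0,\infty)\times\{|p|\le\delta\}$, let $K[f]$ be the operator with kernel
$$K[f](\xi,\xi')=\hbar^{-d}\int_0^\infty\exp\Big(-s\varrho^{-\alpha}\omega_0\Big(\varrho\,\frac{\xi-\xi'}\hbar\Big)\Big)f(s,\xi)f(s,\xi')\,ds .$$
Write $(\Omega+E)^{-1}=\varrho^{-\alpha}\int_0^\infty e^{-s\varrho^{-\alpha}(\Omega+E)}ds$. This shows that $K_E$ is unitarily equivalent to $K[f_E]\cR$, where $\cR$ is the reflection $\xi\mapsto-\xi$ and
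$$f_E(s,\xi)=\tau\,\Theta_E(\xi)^{-1/2}\exp\big(-s\varrho^{-\alpha}(\omega_1(p)+E/2)\big).$$

\medskip\noindent\emph{Step 2: Truncation.}
The function $e^{-t\omega_0}$ is positive definite and equals $1$ at the origin. Thus $K[f]\ge0$, and the square root of its quadratic form is a seminorm in $f$. Furthermore,
\begin{equation}\label{trnorm}
\Tr K[f]=\hbar^{-d}\iint f^2\,ds\,d\xi,\qquad\|K[f]\|\le C\sup_\xi\int_0^\infty s^{-d/\alpha}f(s,\xi)^2\,ds .
\end{equation}
The second bound follows from Young's inequality for each $s$, since $\omega_0(k)\ge c|k|^\alpha$ for $|k|\le2\delta_0$.

Let $|f|\le f_E$ and $s_1>0$. Split $f=f'+f''$, where $f'$ is the part supported in $\{s<s_1\Theta_E^{-\alpha/(d-\alpha)}\}$. We have $K[f]\le2K[f']+2K[f'']$. Applying the first relation in \eqref{trnorm} to $f'$ and the second to $f''$, we obtain
$$\|K[f]\|_{(M)}\le2\iint(f')^2\,ds\,d\xi+Cs_1^{1-d/\alpha}.$$
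By \eqref{Theta}, $(f')^2$ is bounded by $C(1+|\xi|)^{-r}$ times the indicator function of the set where $s<Cs_1(1+|\xi|)^{-r\alpha/(d-\alpha)}$. This majorant does not depend on $E$ or $\delta$, and it is integrable because $rd/(d-\alpha)>d$.

There are two consequences. First, $\|K[f]\|_{(M)}\le C$ for all such $f$, and in particular $\|K_E\|_{(M)}\le C$. Secondly, let $f_{E,j}$ be the restriction of $f_E$ to
$$O_j=\{1/j\le s\le j,\ 1/j\le|\xi|\le j\}.$$
Letting $j\to\infty$ and then $s_1\to\infty$, we see that $\|K[f_E-f_{E,j}]\|_{(M)}\to0$ uniformly in $E$. For $0<t<1$ the Cauchy--Schwarz inequality gives
$$\pm\big(K[f_E]-K[f_{E,j}]\big)\le tK[f_{E,j}]+(1+t^{-1})K[f_E-f_{E,j}].$$
Hence $\|K[f_E]-K[f_{E,j}]\|_{(M)}\to0$ as $j\to\infty$, uniformly in $E$.

Now combine this with \eqref{BS}, \eqref{KF} and Lemmas \ref{loc}--\ref{scalar}. Given $\eps>0$, we fix $\delta$ small and then take any sufficiently large $j$. With $K_j=K[f_{E,j}]$ we get
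\begin{equation}\label{sand}
n(1+3\eps,\pm K_j\cR)-2\eps M-o(M)\le N^\pm(E)\le n(1-3\eps,\pm K_j\cR)+2\eps M+o(M).
\end{equation}
Since $K_j\ge0$ commutes with $\cR$, the number $n(t,\pm K_j\cR)$ counts its eigenvalues above $t$ on even, respectively odd, functions.

\medskip\noindent\emph{Step 3: Eigenvalue distribution.}
Fix $j$. Uniformly on $O_j$ we have
$$f_E^2\ \longrightarrow\ f_0^2=\tau^2\Theta(\xi)^{-1}e^{-s\theta(1+2b|\xi|^\beta)} .$$
The kernel of $K_j$ is bounded by $C\hbar^{-d}\exp(-c|(\xi-\xi')/\hbar|^\alpha)$, so $\|K_j\|$ is bounded uniformly in $E$. Let $l\ge2$, and in the $l$-fold integral for $\Tr K_j^l$ substitute $\xi_i=\xi_1+\hbar k_i$ for $i\ge2$. Dominated convergence gives
$$\hbar^d\Tr K_j^l\ \longrightarrow\ \frac1{(2\pi)^d}\iint\Sigma_j(\xi,z)^l\,d\xi\,dz,\qquad
\Sigma_j(\xi,z)=\int_0^\infty1_{O_j}f_0^2\int e^{ik\cdot z-sa|k|^\alpha}dk\,ds\ \ge0 .$$
The same kernel bound shows that $\Tr(K_j^l\cR)=\int K_j^l(\xi,-\xi)\,d\xi=O(1)$. Thus the even and odd subspaces each carry half of every limiting moment. By the Weierstrass theorem,
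$$\hbar^d\,n(t,\pm K_j\cR)\ \longrightarrow\ \frac1{2(2\pi)^d}\,|\{\Sigma_j>t\}|$$
for all but countably many $t>0$.

As $j\to\infty$, the functions $\Sigma_j$ increase to
$$\Sigma(\xi,z)=(2\pi)^d\tau^2\,\Theta(\xi)^{-1}\,G_{\theta(1+2b|\xi|^\beta)}(z),$$
where $G_s$ is the Green function of $a(-\Delta)^{\alpha/2}+s$. The formulae in Step 4 show that $|\{\Sigma>t\}|$ is finite and continuous in $t>0$. Letting $E\to0$, $j\to\infty$ and $\eps\to0$ in \eqref{sand}, we conclude that
$$N^\pm(E)\sim\tfrac12(2\pi\hbar)^{-d}\,|\{\Sigma>1\}| .$$

\medskip\noindent\emph{Step 4: The constant.}
Put $y=z/\varrho$, so that $dp\,dy=\hbar^{-d}d\xi\,dz$.

If $d<2\alpha$, we use $G_s(z)=a^{-d/\alpha}s^{d/\alpha-1}\mathsf G((s/a)^{1/\alpha}|z|)$. Proposition \ref{two} (1) gives $\theta^{1-d/\alpha}=(2\pi)^d\tau^2c_{d,\alpha}a^{-d/\alpha}$, and so
$$\Sigma=\frac1{c_{d,\alpha}}\,\mathsf G\Big(\big(\theta(1+2b|\xi|^\beta)/a\big)^{1/\alpha}|z|\Big).$$
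Up to a factor $1+o(1)$, the condition $\Sigma>1$ therefore reads $E+2b|p|^\beta<ar_*^\alpha|y|^{-\alpha}$.

If $d\ge2\alpha$, then $\theta=0$ and $\Sigma=(2\pi)^d\tau^2a^{-1}A_{d,\alpha}|z|^{\alpha-d}/(1+\mu b|\xi|^\beta)$. Now $\Sigma>1$ reads
$$E+\mu b|p|^\beta<\frac{(2\pi)^d\tau^2A_{d,\alpha}}a\,\frac E{\cD(0,E)}\,|y|^{\alpha-d}.$$
By Proposition \ref{two} (2)--(3), and $A_{2\alpha,\alpha}=(2\pi)^{-\alpha}$, the coefficient is asymptotic to $g$.

This proves the first formula of the theorem. The second follows on integrating over $y$ and evaluating a beta integral.
\end{proof}

\begin{rmk}
Let particles $1$ and $2$ be non-relativistic or massive relativistic, so that $\beta=2$. In $\R^3$ the theorem applies to $(-\Delta)^{\alpha/2}$ for all $1<\alpha<2$. For $\alpha<\frac32$ the effect is caused by a zero eigenvalue, and $N^\pm(E)\asymp E^{3/2-3/(3-\alpha)}$. In the plane, with $\omega_0=a|k|$, we obtain
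$$N^\pm(E)\sim\frac{a^2}{16\,b\,E\log^2E}$$
for every critical potential.
\end{rmk}

\section{Logarithmic accumulation and finiteness}

\subsection{The remaining orders and dimensions}
There are two cases in which $K_E$ is asymptotically homogeneous of degree $-d$. Its limits are
\begin{align*}
\text{(A)}\quad&\alpha<\beta,\ \ d=\alpha+\beta:&&\cK(p,q)=\frac{\tau^2}{a\mu b\|\varphi\|_2^2}\,\frac1{|p|^{\beta/2}\,|p+q|^\alpha\,|q|^{\beta/2}},\\
\text{(B)}\quad&\beta\le\alpha,\ \ \beta<d<2\beta:&&\cK(p,q)=\frac1J\,\frac{(|p||q|)^{-(d-\beta)/2}}{|p|^\beta+|q|^\beta+\varkappa|p+q|^\beta}.
\end{align*}
In both cases $\int\cK(\mathbf e,q)|q|^{-d/2}dq<\infty$. In the variables $(\log|p|,p/|p|)$, therefore, $\cK$ is a rotation invariant convolution with an integrable, exponentially decaying kernel. For a spherical harmonic $\mathcal Y$ of degree $\ell$, define $\sigma_\ell(s)$ by
$$\int\cK(p,q)\,|q|^{-d/2+is}\,\mathcal Y(q/|q|)\,dq=\sigma_\ell(s)\,|p|^{-d/2+is}\,\mathcal Y(p/|p|).$$
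The functions $\sigma_\ell$ are real and real analytic, they tend to zero as $\ell+|s|\to\infty$, and $|\sigma_\ell(s)|\le\sigma_0(0)$. Let $d_\ell$ be the dimension of the space of harmonics of degree $\ell$; for $d=1$ only $\ell=0,1$ occur. Put
\begin{equation}\label{U}
\Lambda^\pm=\sup_{\ell,s}\big(\pm\sigma_\ell(s)\big),\qquad
\mathfrak U^\pm=\frac1{2\pi\beta}\sum_\ell d_\ell\,\big|\{s\in\R:\pm\sigma_\ell(s)>1\}\big| .
\end{equation}
Note that $\Lambda^+=\sigma_0(0)$, and that $\mathfrak U^\pm>0$ exactly when $\Lambda^\pm>1$.

\begin{thm}\label{loglaw}
Let $h$ be critical and $\gamma\ge\beta$.
\begin{enumerate}
\item In cases {\rm(A)} and {\rm(B)},
$$\lim_{E\downarrow0}\frac{N^\pm(E)}{|\log E|}=\mathfrak U^\pm .$$
The operator $H^\pm$ has infinitely many negative eigenvalues if $\Lambda^\pm>1$, and finitely many if $\Lambda^\pm<1$.
\item In all other cases $H^\pm$ has finitely many negative eigenvalues.
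\end{enumerate}
\end{thm}

\begin{proof}
If $\alpha<\beta$, then $d\ge\alpha+\beta$ and $\cD(q,E)\ge c|q|^\beta$ for small $q$. If $\beta\le\alpha$, then $\cD(q,E)\ge c|q|^{d-\beta}$ for small $q$. In either case the bound in Lemma \ref{loc} is uniform in $E$. We use Lemma \ref{scalar} with $M=1$.

(2) It suffices to show that $\sup_E\|K_E\|\to0$ as $\delta\to0$. If $\alpha<\beta$ and $d>\alpha+\beta$, then
$$K_E(p,q)\le C\delta^{d-\alpha-\beta}\,|p|^{-\beta/2}|p+q|^{\beta-d}|q|^{-\beta/2}.$$
If $\beta\le\alpha$ and $d\ge2\beta$, then $I(|p|^\beta)/|p|^{d-\beta}\to\infty$ as $p\to0$, and so
$$K_E(p,q)\le o(1)\,(|p||q|)^{-(d-\beta)/2}(|p|+|q|)^{-\beta}\qquad\text{as }\delta\to0 .$$
Both homogeneous kernels are bounded on $L^2$, by the Schur test with the function $|p|^{-d/2}$.

(1) By Proposition \ref{two}, for some $c>0$,
\begin{equation}\label{dom}
K_E(p,q)\le C\zeta_E(p)\cK(p,q)\zeta_E(q),\qquad\zeta_E(p)=\Big(\frac{|p|^\beta}{E+|p|^\beta}\Big)^c .
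\end{equation}
In particular $\|K_E\|\le C$. Let
$$\mathcal C_j=\big\{(p,q):\ 1/j\le|q|/|p|\le j,\ \ |p+q|\ge(|p|+|q|)/j\big\}.$$
By the Schur test, the parts of $\cK$ and $K_E$ outside $\mathcal C_j$ have small norm for large $j$, uniformly in $E$. Fix such a $j$, and put $\mathcal A=\{LE^{1/\beta}\le|p|\le\delta\}$.

By Proposition \ref{two} (3)--(4), the ratio $K_E/\cK$ is uniformly close to $1$ on $\mathcal C_j\cap\mathcal A^2$ if $L$ is large and $\delta$ is small. On the rest of $\mathcal C_j\cap\{|p|,|q|\le\delta\}$ we have $|p|\le jLE^{1/\beta}$. By \eqref{dom}, the squared Hilbert--Schmidt norm of this part of $K_E$ is at most
$$C_j\int_{|p|\le jLE^{1/\beta}}\zeta_E(p)^2|p|^{-d}\,dp,$$
which is finite and independent of $E$. Consequently, for every $\eps>0$ there are $\delta$, $L$ and $C_\eps$ such that for small $E$
$$n(1+4\eps,\pm1_{\mathcal A}\cK1_{\mathcal A})-C_\eps\le N^\pm(E)\le n(1-4\eps,\pm1_{\mathcal A}\cK1_{\mathcal A})+C_\eps .$$
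If $\Lambda^\pm<1$, the first term on the right vanishes for small $\eps$, which proves finiteness.

In general only finitely many $\ell$ contribute. In each of these sectors we have a convolution operator compressed to an interval of length $R=\beta^{-1}|\log E|+O(1)$. We apply the theorem of Kac, Murdock and Szeg\H o \cite{KMS}. It states that for an even real integrable kernel with symbol $\sigma$, and $t>0$ with $|\{\sigma=t\}|=0$, such a compression has $\frac R{2\pi}|\{\sigma>t\}|+o(R)$ eigenvalues above $t$. The level sets of $\sigma_\ell$ are null by analyticity, so letting $\eps\to0$ completes the proof.
\end{proof}

\begin{rmk}
Consider case (B) with $\beta<\alpha$, so that $\varkappa=0$. The integral of a radially decreasing function over a centred ball does not increase when the function is translated. Hence $J\ge(2\pi)^dc_{d,\beta}$. Since $\int|q|^{\beta/2-d}(1+|q|^\beta)^{-1}dq=\pi S_d/\beta$, we get $\Lambda^\pm\le|\sin(\pi d/\beta)|$. Thus $\gamma>\beta$ always implies finiteness, except possibly when $\alpha>\beta=\frac23d$, where $N^\pm(E)=o(|\log E|)$.
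\end{rmk}

\subsection{A massless particle in three dimensions}
In case (A) we have $\cK=\frac g{\mu b}\,|p|^{-\beta/2}|y|^{-\beta}|p|^{-\beta/2}\,\cR$, where $y$ is the variable dual to $p$ and $g$ is given by \eqref{g}. The known diagonalization of this operator \cite{He,Y99} gives
$$\sigma_\ell(s)=(-1)^\ell\,\frac g{\mu b}\,2^{-\beta}\,\bigg|\frac{\Gamma\big(\frac14(d-\beta+2\ell+2is)\big)}{\Gamma\big(\frac14(d+\beta+2\ell+2is)\big)}\bigg|^2 .$$
The main example is $d=3$, $\alpha=1$, $\beta=2$. Here zero is an eigenvalue of $h$, and
\begin{equation}\label{U3}
\mathfrak U^\pm=\frac1{2\pi}\sum_{\ell:\ (-1)^\ell=\pm1}(2\ell+1)\Big(\frac g{\mu b}-\big(\ell+\tfrac12\big)^2\Big)_+^{1/2},\qquad g=\frac{4\pi\tau^2}{a\|\varphi\|_2^2}.
\end{equation}

\begin{cor}\label{massless}
Let $d=3$, $\omega_0(k)=a|k|$ and $\omega_1(k)=b|k|^2$. For every $a,b>0$ and every critical $V$ the operator $H^+$ has infinitely many negative eigenvalues, and $\mathfrak U^+>\frac1{4\pi}$. For fixed $a,b$, both $\mathfrak U^+$ and $\mathfrak U^-$ take arbitrarily large values as $V$ varies.
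\end{cor}

\begin{proof}
Since $|F|\le\tau$ and $F$ vanishes at infinity,
$$\|\varphi\|_2^2<\tau^2\int_{\R^3}\frac{dk}{(a|k|+b|k|^2)^2}=\frac{4\pi\tau^2}{ab}.$$
Thus $g>b$. As $\mu\le2$, we get $g/(\mu b)>\frac12$, and \eqref{U3} gives the first claim.

By scaling, stretching $V$ has the same effect as decreasing $b$, the coupling being kept critical. For a fixed profile, $v\,u(D)^{-1}v$ converges in norm to $v(a|D|)^{-1}v$ as $b\downarrow0$. Hence the critical coupling and $\psi$ converge, $F$ converges in $L^2\cap L^\infty$, and $g$ has a positive limit. Therefore $g/(\mu b)\to\infty$.
\end{proof}

The last limit argument also applies to $\omega_1(k)=(|k|^2+(2b)^{-2})^{1/2}-(2b)^{-1}$. So one massless and two sufficiently heavy relativistic particles show the effect, for either statistics.

\subsection{Three identical bosons}
Now let $\omega_0=\omega_1$, add $V(x_1-x_2)$ to \eqref{H}, and restrict to fully symmetric functions. Denote by $N(E)$ the corresponding counting function.

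\begin{thm}\label{bosons}
Let $h$ be critical. If $d\ge2\alpha$, there are finitely many negative eigenvalues. If $\alpha<d<2\alpha$, let $\sigma_\ell$ be as in case {\rm(B)} with $\varkappa=1$, and put $\Lambda=2\sigma_0(0)$. Then
$$\lim_{E\downarrow0}\frac{N(E)}{|\log E|}=\frac1{2\pi\alpha}\sum_\ell d_\ell\,|\{s:2\sigma_\ell(s)>1\}| .$$
The number of negative eigenvalues is infinite if $\Lambda>1$ and finite if $\Lambda<1$. Moreover,
\begin{equation}\label{window}
2\,\Big|\sin\frac{\pi d}\alpha\Big|<\Lambda\le2^{1+d/\alpha}\,\Big|\sin\frac{\pi d}\alpha\Big| .
\end{equation}
In particular, the Efimov effect occurs whenever $\frac76\le\frac d\alpha\le\frac{11}6$.
\end{thm}

\begin{proof}
Let $\mathcal Q$ be the projection onto functions symmetric in particles $0$ and $1$. The full symmetrizer equals $\frac13\mathcal Q(1+2\cP)\mathcal Q$, so $N(E)=n(1,2\mathcal QT\mathcal Q)$. On the fibre over $p$, the transposition of $0$ and $1$ acts by $f(x)\mapsto e^{-ip\cdot x}f(-x)$ and commutes with $B(p,E)$. For small $p$ it fixes $\psi_p$, since this is a simple eigenfunction close to the even function $\psi$. Hence $\mathcal QZ=\Pi+o(1)$, and Lemmas \ref{loc}--\ref{scalar} hold for $\mathcal QT\mathcal Q$. The proof of Theorem \ref{loglaw} now applies with $2K_E$ in place of $K_E$.

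It remains to prove \eqref{window}. We have
$$\sigma_0(0)=\frac{J'}J,\qquad J'=\int\frac{|q|^{\alpha/2-d}\,dq}{1+|q|^\alpha+|\mathbf e+q|^\alpha}.$$
Put $J_0=(2\pi)^dc_{d,\alpha}$. By concavity, the spherical mean of $|\mathbf e+q|^\alpha$ is at most $(1+|q|^2)^{\alpha/2}\le1+|q|^\alpha$. Jensen's inequality then gives $J'>\pi S_d/(2\alpha)$ and $J\le J_0/2$, which proves the lower bound.

Dropping $|\mathbf e+q|^\alpha$ gives $J'\le\pi S_d/\alpha$. By convexity,
$$\frac1{|k|^\alpha+|k+\mathbf e|^\alpha+1}\le\frac12\Big(\frac1{2|k|^\alpha+1}+\frac1{2|k+\mathbf e|^\alpha+1}\Big).$$
Over a centred ball, the integral of the second fraction on the right is at most that of the first. Hence $J\ge2^{-d/\alpha}J_0$, which proves the upper bound.
\end{proof}

\begin{rmk}
The effect is thus proved for $\alpha\in[\frac6{11},\frac67]$ on the line, $\alpha\in[\frac{12}{11},\frac{12}7]$ in the plane, and $\alpha\in[\frac{18}{11},2]$ in space. The condition $\Lambda>1$ was evaluated numerically in \cite{SFZ}, giving $(0.52,0.88)$, $(1.03,1.76)$ and $(1.56,2]$. The value $\alpha=2$, $d=3$ includes the massive relativistic operators, and for the Laplacian it recovers the asymptotics of \cite{S}.
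\end{rmk}

\section{Away from the critical coupling}

If $h$ is not critical, then either $d>m$ and $\|B_0\|<1$, or the pair has a bound state. In the second case a massless bound state has a tail of order $|x|^{-d-\alpha}$ \cite{CMS}, and this can be enough to produce infinitely many three-body states.

\begin{thm}\label{off}
\leavevmode
\begin{enumerate}
\item If $d>m$ and $\|B_0\|<1$, then $H^\pm$ has finitely many negative eigenvalues.
\item If $\inf\Spec h=-E_0<0$ and $d+\alpha>\beta$, then $H^\pm$ has finitely many eigenvalues below $-E_0$.
\item If $\inf\Spec h=-E_0<0$ and $d+\alpha<\beta$, which forces $d=1$, then there is $c>0$ such that for small $\eps>0$
$$N^\pm(E_0+\eps)\ge c\,\eps^{-(\frac1{1+\alpha}-\frac1\beta)} .$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $Y$ is bounded uniformly in $E$. Since $\Omega\ge\frac12u(p+q)$ and $1/u$ is locally integrable, the Schur test gives $\|\chi X\chi\|\to0$ as $\delta\to0$, uniformly in $E$. The remainder $X-\chi X\chi$ is uniformly compact by \eqref{uc}, and \eqref{BS} gives the claim.

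\medskip
For (2) and (3) put $E=E_0+\eps$. The top eigenvalue of $B(0,E_0)$ equals $1$, is simple, and has a strictly negative derivative in the energy. We now write $\psi\ge0$ for its normalized eigenfunction, and again put $F=\widehat{v\psi}$. The bounds \eqref{rb} remain valid with $u+E_0$ in place of $u$ and $\lambda=\eps+\omega_1(p)$.

\medskip
(2) By \eqref{dia}, $\cD(q,E)\ge c|q|^\beta$ for $|q|\le\delta$. Since $d+m>\beta$, it follows that
\begin{equation}\label{fin}
\sup_\eps\int_{|q|\le\delta}\frac{|q|^m}{\cD(q,E)}\,dq<\infty .
\end{equation}
By \eqref{sub} we have $\|B(q,E)-B(0,E)\|\le C|q|^{\beta/2}$, and hence $\|\psi_q-\psi_0\|\le C|q|^{m/2}$. Split $Y$ as in \eqref{Ysplit}. The term $Y_2XY_2$ is uniformly compact by \eqref{uc}.

Next consider
$$X(p,q)\psi_q=\frac{v_k\,\widehat{v\psi_q}(k)}{\Omega+E},\qquad k=-p-q .$$
When $q$ is replaced by $0$, the factors $v_k$ and $(\Omega+E)^{-1}$ change by $O(|q|^{m/2})$ uniformly in $p$, the latter by \eqref{sub}. The factor $\widehat{v\psi_q}(-p-q)$ changes by $O(|q|^{m/2})$ in $L^2(dp)$, because $|x|v$ is bounded. By \eqref{fin}, $XY_1$ is therefore an operator of rank at most one plus an operator of bounded Hilbert--Schmidt norm.

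Finally, $Y_1XY_1$ is given by the scalar kernel
$$\frac{\mathsf k(p,q)}{\cD(p,E)^{1/2}\,\cD(q,E)^{1/2}},\qquad\mathsf k(p,q)=\frac{\langle\psi_p,v_k\rangle\langle v_k,\psi_q\rangle}{\Omega+E},\qquad|p|,|q|\le\delta .$$
Consider the bounded scalar or vector-valued functions $f(p,q)$ with
\begin{gather*}
|f(p,q)-f(0,q)|\le C|p|^{m/2},\qquad|f(p,q)-f(p,0)|\le C|q|^{m/2},\\
|f(p,q)-f(p,0)-f(0,q)+f(0,0)|\le C(|p||q|)^{m/2}.
\end{gather*}
This class is closed under products, inner products, and reciprocals of functions bounded away from zero. It contains $\psi_p$, $\psi_q$ and $v_{-p-q}$, and by \eqref{sub} also $\Omega+E$, with constants independent of $\eps$. So it contains $\mathsf k$. By \eqref{fin}, $Y_1XY_1$ is an operator of rank at most two plus an operator of bounded Hilbert--Schmidt norm. Hence $n(1,\pm T)$ is bounded as $\eps\downarrow0$.

\medskip
(3) Let $R=\eps^{1/\beta}$, and take $f(p,x)=\phi(p)\psi(x)$ with $\phi\in L^2(-R,R)$ and $\phi(-p)=\pm\phi(p)$. As $F^2$ is even, \eqref{rb} gives $\langle f,(1-B)f\rangle\le C\eps\|\phi\|^2$. In $\langle f,Xf\rangle$ we replace $\Omega+E$ by $\omega_0(p+q)+E_0$. Since $F^2\in L^1$, the error is at most $C\eps\|\phi\|^2$. Therefore
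\begin{equation}\label{trial}
\langle f,(B\pm X-1)f\rangle\ge\int U(y)\,|\widehat\phi(y)|^2\,dy-C\eps\|\phi\|^2,\qquad U=(v\psi)*(v\psi)*G,
\end{equation}
where $G$ is the Green function of $\omega_0(D)+E_0$.

The function $E_0G$ is a positive, even probability density, decreasing in $|y|$. Its characteristic function is $1-aE_0^{-1}|k|^\alpha+o(|k|^\alpha)$, with $0<\alpha<1$. By Pitman's Tauberian theorem \cite[Th.~8.1.10]{BGT}, its tails are asymptotic to a positive multiple of $|y|^{-\alpha}$. By the monotone density theorem \cite[Th.~1.7.2]{BGT}, $G(y)$ is then asymptotic to a positive multiple of $|y|^{-1-\alpha}$. Since $v\psi\ge0$, we obtain $U(y)\ge c(1+|y|)^{-1-\alpha}$.

Put $L=c_1\eps^{-1/(1+\alpha)}$, with $c_1$ so small that $U>2C\eps$ on $[-L,L]$ for small $\eps$. Let $\phi$ range over the span of the Dirichlet eigenfunctions of $(-R,R)$ with the required parity and with eigenvalue at most $L^2/2$. Then $\int y^2|\widehat\phi|^2dy\le\frac12L^2\|\phi\|^2$, so at least half of the mass of $\widehat\phi$ lies in $[-L,L]$. Hence \eqref{trial} is strictly positive for $\phi\ne0$. We have $RL=c_1\eps^{1/\beta-1/(1+\alpha)}\to\infty$, and the dimension of this span is at least $cRL$. Since $N^\pm(E)=n(1,B\pm X)$, the proof is complete.
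\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G. Ascione, J. L\H orinczi: Potentials for non-local Schr\"odinger operators with zero eigenvalues, \emph{J. Diff. Equations} \textbf{317} (2022), 264--364

\bibitem{BB} S. Barth, A. Bitter: On the virtual level of two-body interactions and applications to three-body systems in higher dimensions, arXiv:1904.12713

\bibitem{BT} G. Basti, A. Teta: Efimov effect for a three-particle system with two identical fermions, \emph{Ann. Henri Poincar\'e} \textbf{18} (2017), 3975--4003

\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels: \emph{Regular Variation}, Cambridge University Press, 1989

\bibitem{CMS} R. Carmona, W.C. Masters, B. Simon: Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions, \emph{J. Funct. Anal.} \textbf{91} (1990), 117--142

\bibitem{C} M. Cwikel: Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} \textbf{106} (1977), 93--100

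\bibitem{E} V. Efimov: Energy levels arising from resonant two-body forces in a three-body system, \emph{Phys. Lett. B} \textbf{33} (1970), 563--564

\bibitem{FRS} A.C. Fonseca, E.F. Redish, P.E. Shanley: Efimov effect in an analytically solvable model, \emph{Nucl. Phys. A} \textbf{320} (1979), 273--288

\bibitem{G} D.K. Gridnev: Proof of the super Efimov effect, arXiv:1405.1787

\bibitem{He} I.W. Herbst: Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \emph{Commun. Math. Phys.} \textbf{53} (1977), 285--294

\bibitem{HZ} Y. Huo, P. Zhang: Few-magnon universality beyond contact interactions in long-range spin chains, arXiv:2610.16126

\bibitem{KMS} M. Kac, W.L. Murdock, G. Szeg\H o: On the eigen-values of certain Hermitian forms, \emph{J. Rational Mech. Anal.} \textbf{2} (1953), 767--800

\bibitem{KL} K. Kaleta, J. L\H orinczi: Zero-energy bound state decay for non-local Schr\"odinger operators, \emph{Commun. Math. Phys.} \textbf{374} (2020), 2151--2191

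\bibitem{KS} M. Klaus, B. Simon: Binding of Schr\"odinger particles through conspiracy of potential wells, \emph{Ann. Inst. H. Poincar\'e A} \textbf{30} (1979), 83--87

\bibitem{OS} Yu.N. Ovchinnikov, I.M. Sigal: Number of bound states of three-body systems and Efimov's effect, \emph{Ann. Physics} \textbf{123} (1979), 274--295

\bibitem{RS} J. Rau, M.R. Schulz: On the Efimov effect for four particles in dimension two, arXiv:2602.05942

\bibitem{SSV} R. Schilling, R. Song, Z. Vondra\v cek: \emph{Bernstein Functions}, Walter de Gruyter, 2010

\bibitem{S} A.V. Sobolev: The Efimov effect. Discrete spectrum asymptotics, \emph{Commun. Math. Phys.} \textbf{156} (1993), 101--126

\bibitem{SFZ} N. Sun, L. Feng, P. Zhang: Efimov effect in long-range quantum spin chains, arXiv:2502.20759

\bibitem{T} H. Tamura: The Efimov effect of three-body Schr\"odinger operators, \emph{J. Funct. Anal.} \textbf{95} (1991), 433--459

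\bibitem{Y74} D.R. Yafaev: On the theory of the discrete spectrum of the three-particle Schr\"odinger operator, \emph{Math. USSR Sb.} \textbf{23} (1974), 535--559

\bibitem{Y75} D.R. Yafaev: On the finiteness of the discrete spectrum of the three-particle Schr\"odinger operator, \emph{Theor. Math. Phys.} \textbf{25} (1975), 1065--1072

\bibitem{Y99} D.R. Yafaev: Sharp constants in the Hardy--Rellich inequalities, \emph{J. Funct. Anal.} \textbf{168} (1999), 121--144

\bibitem{Z} G.M. Zhislin: Finiteness of the discrete spectrum in the quantum $n$-particle problem, \emph{Theor. Math. Phys.} \textbf{21} (1974), 971--980

\end{thebibliography}
\end{document}
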